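# A fractional chain rule for quasiconformal maps and a short proof of the Oliva–Prats theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliva and Prats found the sharp loss of integrability when a function in a Bessel potential space is composed with a quasiconformal map. We deduce their theorem from one fractional chain rule and Hölder's inequality. The same argument covers the subcritical, critical and supercritical cases, and extends to Triebel–Lizorkin spaces. Their theorem also asserts a Besov estimate $B^s_{p,r}\to B^s_{q,r}$ for every $0<r\le\infty$. We prove this estimate for $q\le r\le p$ and show by a counterexample that it is false for every other $r$.

## 1. Introduction

Let $n\ge2$ and let $\phi:\Omega\to\Omega'$ be a $K$-quasiconformal map between domains of $\mathbb R^n$. That is, $\phi$ is a homeomorphism in $W^{1,1}_{\rm loc}$ with $|D\phi|^n\le KJ$ a.e., where $J=|\det D\phi|$. Let $B,B'$ be open balls with $2B\subset\Omega$ and $\phi(2B)\subset B'$. Suppose that, for some $a,b>0$,

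$$\|J\|_{L^a(2B)}\le C_a,\qquad \|1/J\|_{L^b(2B)}\le C_b. \tag{1}$$

Given $s$ and $p$, define $q$ by

$$\frac1q=\frac1p+\frac1c\left|\frac sn-\frac1p\right|,\qquad c=\begin{cases}a&\text{if } s/n\ge 1/p,\\ b&\text{if } s/n<1/p.\end{cases} \tag{2}$$

Function spaces on balls are defined by restriction from $\mathbb R^n$. As usual, $H^{s,p}=F^s_{p,2}$ for $1<p<\infty$, while $H^{0,p}=L^p$ and $H^{1,p}=W^{1,p}$ for $1<p\le\infty$. Implicit constants may depend on $n$, $K$, the exponents, $C_a$, $C_b$ and the radii of $B$ and $B'$. As in [OP], they do not otherwise depend on $\phi$.

**Theorem 1.** *Let $0\le s\le1$ and $1<p<\infty$, and suppose $q>1$.*

*(a) We have $\|f\circ\phi\|_{H^{s,q}(B)}\lesssim\|f\|_{H^{s,p}(B')}$. This also holds for $p=\infty$ when $s\in\{0,1\}$.*

*If $0<s<1$, the following hold as well.*

*(b) $\|f\circ\phi\|_{F^s_{q,r}(B)}\lesssim\|f\|_{F^s_{p,r}(B')}$ for $1<r<\infty$.*

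*(c) $\|f\circ\phi\|_{B^s_{q,r}(B)}\lesssim\|f\|_{B^s_{p,r}(B')}$ for $q\le r\le p$.*

*(d) $\|f\circ\phi\|_{B^s_{\tilde q,r}(B)}\lesssim\|f\|_{B^s_{p,r}(B')}$ for $1<\tilde q<q$ and all $0<r\le\infty$.*

The main theorem of Oliva and Prats [OP, Theorem 1.1] consists of (a), together with the estimate in (c) for **all** $0<r\le\infty$. That last assertion cannot be proved, because it is false. The next theorem shows that (c) is the exact range. The assumption $a>1$ is the one made in [OP, (1.1)]; for $a\le1$ see the final remark.

**Theorem 2.** *Let $0<s<1$, $1<p<\infty$, $a>1$ and $b>0$, and suppose $q>1$. There are a quasiconformal map $\phi$ of $\mathbb R^n$ and balls $B,B'$ satisfying the hypotheses above such that the estimate in (c) fails for every $r\in(0,\infty]\setminus[q,p]$.*

### Previous results

The case $s=1$ goes back to Hencl and Koskela [HK] and Kleprlík [Kl]. Oliva and Prats proved (a) and showed that $q$ is sharp. They first establish localized estimates for $s=0$ and $s=1$. They then use complex interpolation, with separate choices of auxiliary exponents for $sp<n$, $sp=n$ and $sp>n$. The last two cases also need a limiting argument with uniform control of the constants. I know of no other proof in the literature covering this range. Their sketch for Besov spaces [OP, §3.3] uses real interpolation and a further limit. The interpolation gives (d), but Theorem 2 shows that the limit $\tilde q\to q$ cannot be taken in general.

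In the critical case $sp=n$, Koskela, Yang and Zhou [KYZ] proved the quasiconformal invariance of $\dot F^s_{n/s,r}$ by developing a theory of fractional Hajłasz gradients. Bonk, Saksman and Soto [BSS] gave another proof, after characterizing these spaces by hyperbolic fillings. Koch, Koskela, Saksman and Soto [KKSS] showed that only bi-Lipschitz homeomorphisms act boundedly on $\dot B^s_{n/s,r}$ when $1<r<\infty$ and $r\ne n/s$. So the critical case of Theorem 2 is essentially due to them.

### What is new

The main contribution is a short direct proof of the chain rule

$$\|S_B(f\circ\phi)\|_{L^q(B)}\lesssim\big\|\,|D\phi|^s\,(Sf)\circ\phi\,\big\|_{L^q(B)}\qquad(1<q<\infty),$$

where $S$ and $S_B$ are the classical Strichartz functionals of order $s$. Neither $p$ nor the hypothesis (1) appears in it. Once it is known, the fractional theorem follows from the same application of Hölder's inequality as the case $s=1$.

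The proof of (a)–(c) therefore needs no interpolation of operators, no limit in the exponents and no division into three regimes. It also avoids Sobolev embeddings, Gehring's higher integrability theorem and any new description of the function spaces. To my knowledge, (b) for general $r$ and the exact range $[q,p]$ are new when $sp\ne n$.

Two ideas are borrowed. The use of the Fefferman–Stein inequality to handle the change of scales comes from the critical case [KYZ, BSS]. Testing Besov norms on bumps of equal and of distinct sizes comes from [KKSS].

## 2. Notation and standard facts

In Sections 2–4 we rescale so that $\operatorname{diam}B=1$. Write $\langle F\rangle_E$ for the mean of $F$ over $E$. For $x\in B$ and $k\in\mathbb Z$, put

$$U_k(x)=B\cap B(x,2^{-k}).$$

Thus $U_0(x)=B$. For $k\ge0$, the convex set $U_k(x)$ contains the ball $x+2^{-k}(B-x)$, which has diameter $2^{-k}$. Hence $|U_k(x)|\approx2^{-kn}$, and

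$$\text{no ball of radius }2^{-k-2}\text{ covers more than half of }U_k(x). \tag{3}$$

For $0<s<1$ and $1<r<\infty$, define the following functions with values in $[0,\infty]$:

$$Sf(w)=\Big\|\big(2^{ks}\langle|f-f(w)|\rangle_{B(w,2^{-k})}\big)_{k\in\mathbb Z}\Big\|_{\ell^r},\qquad
S_Bg(x)=\Big\|\big(2^{ks}\langle|g-g(x)|\rangle_{U_k(x)}\big)_{k\ge0}\Big\|_{\ell^r}.$$

The main argument uses Poincaré's inequality on convex sets and three textbook facts.

**(A) Quasiconformal maps** ([V]; [H, Theorem 11.14]). We have $J>0$ a.e., both $\phi$ and $\phi^{-1}$ preserve null sets, and $\int_E(F\circ\phi)J=\int_{\phi(E)}F$ for measurable $E\subset\Omega$ and $F\ge0$. Since $2B\subset\Omega$, the map $\phi$ is quasisymmetric on $B$:

$$|\phi(y)-\phi(x)|\le\eta\Big(\frac{|y-x|}{|z-x|}\Big)\,|\phi(z)-\phi(x)|\qquad(x,y,z\in B,\ z\ne x).$$

Here $\eta$ is an increasing homeomorphism of $[0,\infty)$ depending only on $n$ and $K$.

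**(B) Norms by differences** ([S] for $r=2$; [T2, Theorems 1.116 and 1.118]; see also [P, Theorem 1.2]). For $1<p<\infty$, $f\in L^p(\mathbb R^n)$ and $g\in L^p(B)$,

$$\|f\|_{F^s_{p,r}(\mathbb R^n)}\approx\|f\|_p+\|Sf\|_p,\qquad \|g\|_{F^s_{p,r}(B)}\approx\|g\|_{L^p(B)}+\|S_Bg\|_{L^p(B)}.$$

In each case one side is finite exactly when the other is. The references use an integral over radii in $(0,1)$. The dyadic form is equivalent, since radii larger than $1/2$ contribute at most a multiple of the $L^p$ norm.

**(C) The Fefferman–Stein inequality** [FS]. The Hardy–Littlewood maximal operator $M$, applied termwise, is bounded on $L^q(\mathbb R^n;\ell^r)$ for $1<q,r<\infty$.

## 3. The chain rule

Near $x\in B$, the map $\phi$ turns the scale $2^{-k}$ into the scale

$$L_k(x)=\sup_{y\in U_k(x)}|\phi(y)-\phi(x)|.$$

The next lemma collects familiar properties of these scales. Part (iii) is a version of the elementary first step in Gehring's paper [G].

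**Lemma 3.** *Let $x\in B$, $k\ge0$ and $0<s<1$. With constants depending only on $n,K,s$:*

*(i) $L_{k+1}(y)\approx L_k(y)\approx L_k(x)$ for all $y\in U_k(x)$;*

*(ii) $L_{k+N}(x)\le\frac12L_k(x)$ for some integer $N=N(n,K)\ge1$;*

*(iii) $(2^kL_k(x))^s\lesssim\langle|D\phi|^s\rangle_{U_k(x)}$.*

*Proof.* By quasisymmetry, for every $j\in\mathbb Z$,

$$L_j(y)\le\eta(2^{k-j+2})\,|\phi(z)-\phi(y)|\qquad\text{if }y,z\in B,\ |z-y|\ge2^{-k-2}. \tag{4}$$

By (3) there is such a point $z$ in $U_k(y)$, so $L_j\le\eta(2^{k-j+2})L_k$ on $B$. Taking $j=k+N$ with $N$ large gives (ii). Taking $j=k-1$ gives $L_k\le L_{k-1}\le\eta(8)L_k$. If $y\in U_k(x)$, then $U_k(y)\subset U_{k-1}(x)$, so $L_k(y)\le2L_{k-1}(x)\lesssim L_k(x)$. Exchanging $x$ and $y$ completes (i).

For (iii), write $U=U_k(x)$, $L=L_k(x)$ and $v=|D\phi|/(2^kL)$. For each $y\in U$, statements (i), (3) and (4) give $L\lesssim|\phi(z)-\phi(y)|$ for $z$ in at least half of $U$. By Poincaré's inequality,

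$$L\lesssim\frac1{|U|^2}\int_U\int_U|\phi(z)-\phi(y)|\,dz\,dy\lesssim2^{-k}\langle|D\phi|\rangle_U.$$

Thus $\langle v\rangle_U\gtrsim1$. Also $\int_U|D\phi|^n\le K|\phi(U)|\lesssim L^n$, so $\langle v^n\rangle_U\lesssim1$. Hölder's inequality with $\theta=\frac{n-1}{n-s}$ now gives

$$1\lesssim\langle v\rangle_U\le\langle v^s\rangle_U^{\theta}\,\langle v^n\rangle_U^{1-\theta}\lesssim\langle v^s\rangle_U^\theta. \qquad\square$$

**Proposition 4 (fractional chain rule).** *Let $0<s<1$, and let $q,r\in(1,\infty)$ be arbitrary. For every $f\in L^1_{\rm loc}(\mathbb R^n)$,*

$$\|S_B(f\circ\phi)\|_{L^q(B)}\le C(n,K,s,q,r)\,\big\|\,|D\phi|^s\,(Sf)\circ\phi\,\big\|_{L^q(B)}.$$

*Proof.* Put $g=f\circ\phi$. For $k\ge0$, approximate $g$ by

$$g_k(x)=\langle f\rangle_{B(\phi(x),L_k(x))}.$$

Then $g_k(x)\to g(x)$ whenever $\phi(x)$ is a Lebesgue point of $f$. By (A), this holds for almost every $x\in B$.

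*Step 1: comparing consecutive approximations.* Let $y,z\in U_k(x)$. By Lemma 3(i), the balls defining $g_k(x)$ and $g_{k+1}(z)$ have radii comparable to $L_k(y)$. They lie in $B(\phi(y),AL_k(y))$ for some $A=A(n,K)$. Let $t_k(y)$ be the least integer power of $2$ that is at least $AL_k(y)$, and set

$$h_k(y)=t_k(y)^{-s}\,\big\langle|f-f(\phi(y))|\big\rangle_{B(\phi(y),t_k(y))}.$$

Comparing both means with $f(\phi(y))$ gives

$$|g_k(x)-g_{k+1}(z)|\lesssim L_k(x)^s\,h_k(y).$$

The left side does not depend on $y$. Multiply by $|D\phi(y)|^s$, average over $y\in U_k(x)$, and apply Lemma 3(iii) on the left. The factor $L_k(x)^s$ cancels, leaving

$$|g_k(x)-g_{k+1}(z)|\lesssim2^{-ks}MG_k(x)\quad\text{for }z\in U_k(x),\qquad\text{where }G_k=\mathbf 1_B|D\phi|^sh_k. \tag{5}$$

Each $h_k(y)$ is a term of the sequence defining $Sf(\phi(y))$. By Lemma 3(ii), each term is used at most $N$ times. Therefore, on $B$,

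$$\|(G_k)_{k\ge0}\|_{\ell^r}\le N^{1/r}\,|D\phi|^s\,(Sf)\circ\phi. \tag{6}$$

*Step 2: summing over scales.* Let $x\in B$ and $z\in U_k(x)$ be points at which $g_j\to g$. Then

$$|g(x)-g(z)|\le\sum_{j\ge k}|g_j(x)-g_{j+1}(x)|+|g_k(x)-g_{k+1}(z)|+\sum_{j>k}|g_j(z)-g_{j+1}(z)|.$$

By (5), the right side is at most a constant times $\sum_{j\ge k}2^{-js}\big(MG_j(x)+MG_j(z)\big)$. Averaging over $z\in U_k(x)$ gives

$$2^{ks}\langle|g-g(x)|\rangle_{U_k(x)}\lesssim\sum_{i\ge0}2^{-is}\big(MG_{k+i}(x)+MMG_{k+i}(x)\big).$$

Take the $\ell^r$ norm in $k$ and then the $L^q$ norm in $x$. Since $\sum_i2^{-is}<\infty$, the triangle inequality and (C) give

$$\|S_Bg\|_{L^q(B)}\lesssim\|(G_k)\|_{L^q(\ell^r)}.$$

Now apply (6). $\square$

## 4. Proof of Theorem 1

Extend $f$ from $B'$ to $\mathbb R^n$ with comparable norm, and put $g=f\circ\phi$ on $B$.

**The Hölder step.** Let $1/t=1/q-1/p$. By (2), the number $t(s/n-1/p)$ equals $a$ or $-b$, unless $s/n=1/p$, in which case $t=\infty$. For every $F\ge0$, Hölder's inequality, (1) and the change of variables formula give

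$$\|J^{s/n}\,F\circ\phi\|_{L^q(B)}\le\|J^{s/n-1/p}\|_{L^t(B)}\,\|J^{1/p}\,F\circ\phi\|_{L^p(B)}\le C_c^{|s/n-1/p|}\,\|F\|_p. \tag{7}$$

This holds for $0\le s\le1$ and $1<p\le\infty$, even if $q\le1$. With $s=0$ and $F=|f|$, it is already the case $s=0$ of (a).

The case $s=0$ of (7) also controls the mean of $g$ in the other cases. Let $p<\infty$ and $u=\min\{q,\frac{pb}{b+1}\}$, so that $\|g\|_{L^u(B)}\lesssim\|f\|_p$. If $g\in L^1(B)$, then $|\langle g\rangle_B|\lesssim\|g-\langle g\rangle_B\|_{L^u(B)}+\|g\|_{L^u(B)}$. Hence

$$\|g\|_{L^q(B)}\lesssim\|g-\langle g\rangle_B\|_{L^q(B)}+\|f\|_p. \tag{8}$$

**Parts (a) and (b) for $0<s<1$.** Since $|D\phi|^s\le K^{s/n}J^{s/n}$, Proposition 4 and (7) with $F=Sf$ give

$$\|S_Bg\|_{L^q(B)}\lesssim C_c^{|s/n-1/p|}\,\|Sf\|_p.$$

The term $k=0$ of $S_Bg$ shows that $g\in L^1(B)$ and $|g-\langle g\rangle_B|\le S_Bg$. Thus (8) and (B) prove (b). Taking $r=2$ gives (a).

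**Part (a) for $s=1$.** Let $p<\infty$, and first take $f\in C_c^\infty(\mathbb R^n)$. The ordinary chain rule gives $|\nabla g|\le K^{1/n}J^{1/n}\,|\nabla f|\circ\phi$. Then (7), (8) and Poincaré's inequality yield

$$\|g\|_{W^{1,q}(B)}\lesssim\|f\|_{W^{1,p}(\mathbb R^n)}.$$

For general $f$, choose $f_i\in C_c^\infty$ converging to $f$ in $W^{1,p}$ and a.e. The sequence $f_i\circ\phi$ is Cauchy in $W^{1,q}(B)$, and it converges a.e. to $g$ by (A). So the estimate holds for $f$.

If $p=\infty$, then $f$ is bounded and Lipschitz. We have $|g|\le\|f\|_\infty$ and $|\nabla g|\le K^{1/n}J^{1/n}\|\nabla f\|_\infty$, and (7) applies with $F$ constant.

**Part (c).** Minkowski's inequality gives the embeddings $B^s_{p,r}\hookrightarrow F^s_{p,r}$ for $r\le p$ and $F^s_{q,r}\hookrightarrow B^s_{q,r}$ for $r\ge q$ [T1, §2.3.2]. Combine them with (b).

**Part (d).** This is the real interpolation step of [OP]. The exponent in (2) is continuous in $s$. Choose $0<s_0<s<s_1<1$, with midpoint $s$, so that the exponents corresponding to $s_0$ and $s_1$ both exceed $\tilde q$. By (a), (B) and Hölder's inequality on $B$, composition is bounded from $H^{s_i,p}(B')$ to $H^{s_i,\tilde q}(B)$ for $i=0,1$. Now apply the identity

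$$(H^{s_0,u},H^{s_1,u})_{1/2,r}=B^s_{u,r}\qquad(1<u<\infty,\ 0<r\le\infty),$$

which holds on balls [T1, §3.3.6], with $u=p$ and $u=\tilde q$. $\square$

## 5. The counterexample: proof of Theorem 2

This section is independent of the proof above. We construct a map that turns some families of bumps of distinct sizes into bumps of equal size, and does the reverse to other families.

Put $\alpha=1/q-1/p\ge0$. Choose

$$(\gamma,\kappa)=(a,1/m)\ \text{ if }sp\ge n,\qquad(\gamma,\kappa)=(-b,m)\ \text{ if }sp<n,$$

where the integer $m\ge2$ is so large that $\beta:=\gamma(1-\kappa)-1>0$. This is possible because $a>1$ and $b>0$. In both cases, (2) says that

$$s-n/p=n\gamma\alpha. \tag{9}$$

### A radial stretch

For $0<\tau<1$, consider the self-map of a ball $B(z,R)$ given by

$$x\longmapsto z+(x-z)\,\mu(x)^{\kappa-1},\qquad\mu(x)=\max\{\tau,|x-z|/R\}. \tag{10}$$

It is bi-Lipschitz and fixes the boundary. On $B(z,\tau R)$ it is a dilation by $\tau^{\kappa-1}$. On the remaining annulus, its singular values are $\kappa\mu^{\kappa-1}$, once, and $\mu^{\kappa-1}$, $n-1$ times. It is therefore $m^{n-1}$-quasiconformal. Its Jacobian satisfies $J^\gamma\approx\mu^{-n(1+\beta)}$, so integration in polar coordinates gives

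$$\langle J^\gamma\rangle_{B(z,R)}\lesssim\tau^{-n\beta}. \tag{11}$$

### The map

For $l\ge1$, let $I_l=\{2^l,\dots,2^{l+1}-1\}$. For $j\in I_l$, set

$$w_j=l^{-2}2^{-l},\qquad\tau_j=2^{-mj},\qquad\lambda_j=\tau_j^{\kappa-1}.$$

Then $\sum_jw_j<\infty$, and the $\lambda_j$ are distinct integer powers of $2$.

Choose disjoint dyadic cubes $Q_j$, where the side of $Q_j$ is the largest power of $2$ for which $|Q_j|\le w_j\tau_j^{n\beta}$. These sides are nonincreasing and summable, so the cubes can be placed in a row inside a bounded set.

Divide $Q_j$ into $N_j$ dyadic cubes of side $2R_j$, and let $Z_j\subset R_j\mathbb Z^n$ be the set of their centres. Put

$$\rho_j=\tau_jR_j,\qquad\sigma_j=\lambda_j\rho_j=\tau_j^\kappa R_j.$$

We choose the $R_j$ so that, for all $j\in I_l$,

$$\rho_j=\varepsilon_l\ \text{ if $l$ is even},\qquad\sigma_j=\varepsilon_l\ \text{ if $l$ is odd}.$$

Here $\varepsilon_l$ is a power of $2$, small enough that $2R_j$ is at most the side of $Q_j$ for every $j\in I_l$. Since $\lambda_j^\gamma=\tau_j^{-1-\beta}$, we have

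$$N_j\rho_j^n\lambda_j^{n\gamma}=2^{-n}|Q_j|\,\tau_j^{-n\beta}\approx w_j. \tag{12}$$

Define $\phi$ by (10), with $\tau=\tau_j$, on each ball $B(z,R_j)$ with $z\in Z_j$. Let $\phi$ be the identity elsewhere. It dilates $B(z,\rho_j)$ onto $B(z,\sigma_j)$.

The maps obtained by modifying the identity in only the first finitely many cubes converge to $\phi$ uniformly. They also converge in $W^{1,n}_{\rm loc}$, because $\int_{Q_j}|D\phi|^n\le m^{n-1}|Q_j|$. Moreover, $\phi$ is a continuous bijection equal to the identity outside a compact set, so it is a homeomorphism. Thus $\phi$ is $m^{n-1}$-quasiconformal.

Let $B$ be a ball containing the closure of $\bigcup_jQ_j$, and let $B'=2B=\phi(2B)$. By (11),

$$\int_{2B}J^\gamma\lesssim|2B|+\sum_jw_j<\infty.$$

This is one of the two conditions in (1). The other holds because $J\ge1/m$ when $\gamma=a$, and $J\le m$ when $\gamma=-b$.

### The test functions

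Let $\psi$ be a sufficiently smooth, compactly supported Daubechies wavelet on $\mathbb R^n$. The wavelet characterization of Besov spaces [T2, Theorem 1.64] gives, for finite sums, $u\in\{p,q\}$ and $0<r\le\infty$,

$$\Big\|\sum_{\nu\ge0}\ \sum_{z\in2^{-\nu}\mathbb Z^n}\xi_{\nu,z}\,\psi(2^\nu(\cdot-z))\Big\|_{B^s_{u,r}(\mathbb R^n)}\approx\Big\|\Big(2^{\nu(s-n/u)}\|(\xi_{\nu,z})_z\|_{\ell^u}\Big)_\nu\Big\|_{\ell^r}. \tag{13}$$

Fix a power of two $\Lambda\ge1$ with $\operatorname{supp}\psi\subset B(0,\Lambda)$. Set

$$f_l(x)=\sum_{j\in I_l}\xi_j\sum_{z\in Z_j}\psi\Big(\frac{\Lambda(x-z)}{\sigma_j}\Big),\qquad\xi_j=N_j^{-1/p}\sigma_j^{s-n/p}.$$

Each term is supported in $B(z,\sigma_j)$. Hence $f_l\circ\phi$ is the same sum, with the same coefficients $\xi_j$, but with $\rho_j$ in place of $\sigma_j$ inside $\psi$. Both sums have the form in (13), since $\rho_j$ and $\sigma_j$ are powers of $2$ not exceeding $R_j$.

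All these functions are supported in one compact subset of $B$. Multiplication by a smooth cutoff is bounded on Besov spaces, so their norms on $B$, $B'$ and $\mathbb R^n$ are comparable.

Up to constants, the wavelets with index $j$ contribute $\xi_jN_j^{1/p}\sigma_j^{n/p-s}=1$ to the $B^s_{p,r}$ norm of $f_l$. By (9) and (12), their contribution to the $B^s_{q,r}$ norm of $f_l\circ\phi$ is

$$\xi_jN_j^{1/q}\rho_j^{n/q-s}=\big(N_j\rho_j^n\lambda_j^{n\gamma}\big)^\alpha\approx l^{-2\alpha}2^{-l\alpha}.$$

There are $2^l$ indices $j\in I_l$. By (13), their contributions to a $B^s_{u,r}$ norm add in $\ell^u$ when the scales coincide, and in $\ell^r$ when the scales are distinct.

If $l$ is even, the $\rho_j$ coincide and the $\sigma_j$ are distinct. Thus

$$\frac{\|f_l\circ\phi\|_{B^s_{q,r}(B)}}{\|f_l\|_{B^s_{p,r}(B')}}\approx\frac{2^{l/q}\,l^{-2\alpha}2^{-l\alpha}}{2^{l/r}}=l^{-2\alpha}\,2^{l(1/p-1/r)},$$

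which is unbounded when $r>p$.

If $l$ is odd, the $\sigma_j$ coincide and the $\rho_j$ are distinct. Thus

$$\frac{\|f_l\circ\phi\|_{B^s_{q,r}(B)}}{\|f_l\|_{B^s_{p,r}(B')}}\approx\frac{2^{l/r}\,l^{-2\alpha}2^{-l\alpha}}{2^{l/p}}=l^{-2\alpha}\,2^{l(1/r-1/q)},$$

which is unbounded when $r<q$. This proves Theorem 2. $\square$

**Remark.** The values $0<a\le1$ are settled as well. If $sp\le n$, then $q$ does not depend on $a$, so Theorem 2 still applies. If $sp>n$, Gehring's theorem [G] bounds $\|J\|_{L^{a'}(B)}$ for some $a'=a'(n,K)>1$, in terms of $n$, $K$ and the two radii. Our proof uses (1) only on $B$, and $a'$ gives a larger exponent in (2) than $a$ does. In this case, (d) applied with $a'$ gives the estimate in (c) for every $r$. For a similar reason, the planar result [OP, Corollary 1.2], which imposes a strict inequality on $q$, is unaffected by Theorem 2.

## References

[BSS] M. Bonk, E. Saksman and T. Soto, *Triebel–Lizorkin spaces on metric spaces via hyperbolic fillings*, arXiv:1411.5906.

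[FS] C. Fefferman and E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971), 107–115.

[G] F. W. Gehring, *The $L^p$-integrability of the partial derivatives of a quasiconformal mapping*, Acta Math. 130 (1973), 265–277.

[H] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.

[HK] S. Hencl and P. Koskela, *Mappings of finite distortion: composition operator*, Ann. Acad. Sci. Fenn. Math. 33 (2008), 65–80.

[Kl] L. Kleprlík, *Mappings of finite signed distortion: Sobolev spaces and composition of mappings*, J. Math. Anal. Appl. 386 (2012), 870–881.

[KKSS] H. Koch, P. Koskela, E. Saksman and T. Soto, *Bounded compositions on scaling invariant Besov spaces*, arXiv:1209.6477.

[KYZ] P. Koskela, D. Yang and Y. Zhou, *Pointwise characterizations of Besov and Triebel–Lizorkin spaces and quasiconformal mappings*, Adv. Math. 226 (2011), 3579–3621; arXiv:1004.5507.

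[OP] M. Oliva and M. Prats, *Sharp bounds for composition with quasiconformal mappings in Sobolev spaces*, J. Math. Anal. Appl. 451 (2017), 1026–1044. Statements and numbering are quoted from arXiv:1612.00689.

[P] M. Prats, *Triebel–Lizorkin regularity and bi-Lipschitz maps: composition operator and inverse function regularity*, arXiv:2007.10070.

[S] R. S. Strichartz, *Multipliers on fractional Sobolev spaces*, J. Math. Mech. 16 (1967), 1031–1060.

[T1] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[T2] H. Triebel, *Theory of Function Spaces III*, Birkhäuser, 2006.

[V] J. Väisälä, *Lectures on $n$-Dimensional Quasiconformal Mappings*, Lecture Notes in Math. 229, Springer, 1971.
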